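\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\JJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\ve}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{spt}}
\newcommand{\ch}{\operatorname{ch}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Singular integrals and arbitrary boundaries]{Singular integrals with respect to measures separated by arbitrary boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the open sets $U\subset\R^d$ and the Calder\'on-Zygmund kernels for which the strong and weak type estimates of Chousionis and Tolsa hold for all measures of polynomial growth separated by $\partial U$. No regularity of $\partial U$ is assumed. The necessary and sufficient condition is a testing inequality for finitely supported measures on $\partial U$. For the Riesz kernel of codimension one it is equivalent to a bound on $\beta$-numbers, and it holds for some boundaries whose surface measure is not locally finite.
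\end{abstract}
\maketitle

\section{Introduction}

Fix a real number $0<n\le d$. All balls are closed. A positive Radon measure $\mu$ on $\R^d$ has \emph{$n$-growth} if
$$c_\mu:=\sup_{x\in\R^d,\ r>0}r^{-n}\mu(B(x,r))<\infty.$$
A closed set $\Gamma$ is \emph{$n$-AD regular} if $\HH^n(\Gamma\cap B(x,r))$ is comparable to $r^n$ for $x\in\Gamma$ and $0<r\le\diam\Gamma$. The Hausdorff content $\HH^n_\infty(F)$ is the infimum of $\sum_i r_i^n$ over the countable coverings of $F$ by balls of radii $r_i$. A measure \emph{on} a Borel set $X$ is one which vanishes outside $X$, and $M(X)$ is the space of finite complex measures on $X$, with the total variation norm.

By an $n$-dimensional Calder\'on-Zygmund kernel we mean a complex function $k(x,y)$, defined for $x\neq y$, such that $|k(x,y)|\le c_k|x-y|^{-n}$ and
$$|k(x,y)-k(x',y)|+|k(y,x)-k(y,x')|\le\omega\Bigl(\frac{|x-x'|}{|x-y|}\Bigr)\frac1{|x-y|^n}$$
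whenever $|x-x'|\le|x-y|/2$. Here $\omega\ge0$ is nondecreasing and $\sum_{j\ge0}\omega(2^{-j})<\infty$. For a measure $\xi$ put
$$T_\ve\xi(x)=\int_{|x-y|>\ve}k(x,y)\,d\xi(y),\qquad T_*\xi(x)=\sup_{\ve>0}|T_\ve\xi(x)|.$$
We call $T_\nu$ bounded from $L^p(\nu)$ to $L^p(\mu)$ if the maps $f\mapsto T_\ve(f\nu)$ are bounded uniformly in $\ve>0$. Boundedness of $T$ from $M(X)$ to $L^{1,\infty}(\mu)$ is understood in the same way.

Let us say that a positive measure $\sigma$ with finite support has \emph{discrete $n$-growth} if
$$\sigma(B)\le r(B)^n\quad\text{for every ball $B$ containing at least two atoms of $\sigma$.}$$
For finitely supported measures the truncation $T_0$, which just omits the diagonal, makes sense. Given a closed set $\Gamma$, let $[k]_\Gamma\in[0,\infty]$ be the least constant such that
\begin{equation}\label{test}
\int|T_0\sigma|\,d\sigma\le[k]_\Gamma\,\|\sigma\|\quad\text{for all $\sigma$ on $\Gamma$ with discrete $n$-growth.}
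\end{equation}
The main result of this paper is that this quantity governs the estimates for separated measures.

\begin{theorem}\label{main}
Let $U\subsetneq\R^d$ be any nonempty open set, let $\Gamma=\partial U$, and let $k$ be an $n$-dimensional Calder\'on-Zygmund kernel. If $[k]_\Gamma<\infty$, then the following hold for all measures $\mu$ on $\bar U$ and $\nu$ on $\R^d\setminus U$ with $n$-growth.
\begin{enumerate}
\item[(i)] For $1<p<\infty$,
$$\|T_*(f\nu)\|_{L^p(\mu)}\le C(1+[k]_\Gamma)\,pp'\,c_\mu^{1/p}c_\nu^{1/p'}\|f\|_{L^p(\nu)},$$
and likewise with $\mu$ and $\nu$ interchanged. Here $C=C(d,n,c_k,\omega)$.
\item[(ii)] $T_*$ is bounded from $M(\R^d\setminus U)$ to $L^{1,\infty}(\mu)$ and from $M(\bar U)$ to $L^{1,\infty}(\nu)$.
\end{enumerate}
Conversely, suppose that {\rm(ii)} holds with $T$ in place of $T_*$ for all such $\mu$ and $\nu$, with constants which may depend on $\mu$ and $\nu$. Then $[k]_\Gamma<\infty$.
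\end{theorem}

Chousionis and Mattila \cite{CM} proved $L^p$ estimates of this kind, for a smaller class of kernels, when $n=d-1$ and $\Gamma$ is a Lipschitz graph. Chousionis and Tolsa \cite[Theorem 1.1]{CT} proved the strong and weak type estimates for $T$ when $n=d-1$, $\omega$ is a power, $\Gamma$ is AD regular and $T$ is bounded in $L^2(\HH^{d-1}\lfloor_\Gamma)$. As far as we know, theirs was the most general result on the problem. Theorem \ref{main} removes both halves of the AD regularity assumption, and by its converse part the class of boundaries cannot be enlarged further, for any kernel.

Condition \eqref{test} is in the spirit of the non-homogeneous $T1$ theorem \cite{NTV}, which is not needed for the proof of Theorem \ref{main}. Two weight $T1$ theorems, such as the recent one in \cite{LSSW} for a measure on a smooth curve, answer a different question: their conditions involve the particular pair $\mu,\nu$, while \eqref{test} involves only the values of $k$ on $\Gamma\times\Gamma$.

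The atoms in \eqref{test} are needed only where the boundary is thin. Call a Borel set $Y$ \emph{thick along $\Gamma$} if there is $c>0$ such that $\HH^n_\infty(Y\cap B(x,r))\ge cr^n$ for all $x\in\Gamma$ and $0<r\le\diam\Gamma$.

\begin{theorem}\label{thick}
Let $U$, $\Gamma$, $k$ be as in Theorem \ref{main}, and let $1<p<\infty$.
\begin{enumerate}
\item[(a)] If $\Gamma$ is thick along itself, then $[k]_\Gamma<\infty$ if and only if $T_\mu$ is bounded in $L^p(\mu)$ for every $\mu$ on $\Gamma$ with $n$-growth.
\item[(b)] If $U$ and $\R^d\setminus\bar U$ are thick along $\Gamma$, then $[k]_\Gamma<\infty$ if and only if $T_\nu:L^p(\nu)\to L^p(\mu)$ is bounded for all $\mu$ on $U$ and $\nu$ on $\R^d\setminus\bar U$ with $n$-growth.
\end{enumerate}
\end{theorem}

An AD regular set $\Gamma$ is thick along itself, and every measure on it with $n$-growth is at most a multiple of $\HH^n\lfloor_\Gamma$. So Theorems \ref{main} and \ref{thick}(a) contain the theorem of Chousionis and Tolsa. For $n=1$, both parts of Theorem \ref{thick} apply to every Jordan domain in the plane.

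For odd kernels the condition can be made geometric. Let $n<d$ be an integer, and consider the kernels $k(x,y)=K(x-y)$ with $K\in C^2(\R^d\setminus\{0\})$,
\begin{equation}\label{odd}
K(-x)=-K(x),\qquad|\nabla^jK(x)|\le C|x|^{-n-j}\quad(j=0,1,2).
\end{equation}
For a positive measure $\sigma$ set $\theta_\sigma(x,r)=r^{-n}\sigma(B(x,r))$ and
\begin{gather*}
\beta_\sigma(x,r)^2=\inf_L\frac1{r^{n+2}}\int_{B(x,r)}\dist(y,L)^2\,d\sigma(y),\\
\JJ(\sigma)=\int\!\!\int_0^\infty\beta_\sigma(x,r)^2\,\theta_\sigma(x,r)\,\frac{dr}r\,d\sigma(x),
\end{gather*}
where $L$ runs over the affine $n$-planes.

\begin{theorem}\label{geom}
Let $n<d$ be an integer and let $\Gamma\subset\R^d$ be closed. If
\begin{equation}\label{beta}
\JJ(\sigma)\le C\|\sigma\|\quad\text{for all $\sigma$ on $\Gamma$ with discrete $n$-growth,}
\end{equation}
then $[k]_\Gamma<\infty$ for every kernel satisfying \eqref{odd}. If $n=d-1$ and $[k]_\Gamma<\infty$ for the components of the Riesz kernel $x/|x|^d$, then \eqref{beta} holds.
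\end{theorem}

Thus the Riesz transform of codimension one satisfies (i) and (ii) for all measures separated by $\partial U$ exactly when $\partial U$ satisfies \eqref{beta}. The passage between singular integrals and $\beta$-numbers rests on deep theorems of Girela-Sarri\'on \cite{G} and of D\k{a}browski and Tolsa \cite{DT}, whose planar case is due to Azzam and Tolsa \cite{AT}.

Theorem \ref{main} is deduced from a result about closed sets, which need not separate the space. For a nonempty closed set $\Gamma$ write
$$\rho(x)=\dist(x,\Gamma),\qquad T^\Gamma_*\xi(x)=\sup_{\ve>\rho(x)/2}|T_\ve\xi(x)|.$$
For a half-open dyadic cube $Q$ of side length $\ell(Q)$ put $\Theta_\xi(Q)=|\xi|(3Q)/\ell(Q)^n$. A family $\cS$ of dyadic cubes is \emph{$n$-Carleson} if
$$\sum_{Q\in\cS,\ Q\subset R}\ell(Q)^n\le\frac3{1-2^{-n}}\,\ell(R)^n\quad\text{for every dyadic cube $R$.}$$

\begin{theorem}\label{closed}
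For a nonempty closed set $\Gamma\subset\R^d$ and an $n$-dimensional Calder\'on-Zygmund kernel $k$, the following are equivalent.
\begin{enumerate}
\item[(a)] $[k]_\Gamma<\infty$.
\item[(b)] $T$ is bounded from $M(\Gamma)$ to $L^{1,\infty}(\mu)$ for every $\mu$ on $\R^d$ with $n$-growth.
\item[(c)] There is $W<\infty$ such that for all $\xi\in M(\R^d)$ and $\lambda>0$,
\begin{equation}\label{weak}
\HH^n_\infty\{x\in\R^d:T_*^\Gamma\xi(x)>\lambda\}\le W\|\xi\|/\lambda.
\end{equation}
\item[(d)] There is $W<\infty$ such that for each compactly supported $\xi\in M(\R^d)$ there is an $n$-Carleson family $\cS$ with
\begin{equation}\label{dom}
|T_\ve\xi(x)|\le W\sum_{Q\in\cS,\ \ell(Q)\ge\ve}\Theta_\xi(Q)\chi_Q(x)\quad\text{for all $x\in\R^d$, $\ve>\rho(x)/2$.}
\end{equation}
\end{enumerate}
In this case one can take $W=C(1+[k]_\Gamma)$, and for all $\mu,\nu$ on $\R^d$ with $n$-growth and $1<p<\infty$,
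\begin{equation}\label{strong}
\|T^\Gamma_*(f\nu)\|_{L^p(\mu)}\le CW\,pp'\,c_\mu^{1/p}c_\nu^{1/p'}\|f\|_{L^p(\nu)}.
\end{equation}
\end{theorem}

Note that $T_*^\Gamma\xi(x)=T_*\xi(x)$ if $x\in\Gamma$ or $\xi\in M(\Gamma)$. So for AD regular $\Gamma$ this includes David's two measure theorem \cite{D}, on which \cite{CM} and \cite{CT} rely, and its endpoint version \cite[Theorem 1.3]{CT}. Inequality \eqref{weak} is an estimate of Cartan type. For the Cauchy and Riesz transforms of $N$ freely placed point masses, with $n<d$, the best constant in such an estimate is of order $\sqrt{\log N}$, by Anderson and Eiderman \cite{AE} and Eiderman, Nazarov and Volberg \cite{ENV}. Theorem \ref{closed} describes the sets on which the masses can be placed without this loss.

The decomposition in \cite{CT} moves mass onto $\HH^{d-1}\lfloor_\Gamma$. Here there is no measure on $\Gamma$ to play that role, so we move mass to a finite net which depends on the level set being estimated. This proves \eqref{weak} for measures on $\Gamma$. We then deduce \eqref{dom} for such measures, and apply it to the transposed kernel to treat all measures. Several of the tools are borrowed. Regularizing a family of balls by a Lipschitz function goes back to David and Semmes \cite{DS}. Frostman measures on level sets, and testing on the union of two sets, are used in \cite{ENV}. The recursion leading to \eqref{dom} is that of Lacey \cite{La} and Lerner \cite{Le}, combined with a selection of cubes as in Melnikov's covering lemma (see \cite{OV}). Sparse bounds for non-doubling measures were proved by Conde-Alonso and Parcet \cite{CP} and by Volberg and Zorin-Kranich \cite{VZ}. They hold almost everywhere for one fixed measure on which $T$ is bounded, whereas \eqref{dom} holds at every point and involves no reference measure.

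Section 2 contains the decomposition. The estimates in Theorems \ref{main} and \ref{closed} are proved in Section 3, and their converses, together with Theorem \ref{thick}, in Section 4. Section 5 is devoted to Theorem \ref{geom}. In Section 6 we give a boundary without locally finite surface measure to which Theorem \ref{main} applies, and we show that the theorem of \cite{CT} becomes false if lower regularity is simply dropped.

Unless otherwise indicated, constants $C$, and those implicit in $\lesssim$ and $\approx$, depend only on $d$, $n$, $c_k$ and $\omega$. In particular they do not depend on $\Gamma$.

\section{A discrete Calder\'on-Zygmund decomposition}

We write $T\xi(x)=\int k(x,y)\,d\xi(y)$ when the integral converges absolutely, and $T^t$ for the operator with kernel $k^t(x,y)=k(y,x)$. Set
$$\MM_t\xi(x)=\sup_{r\ge t}r^{-n}|\xi|(B(x,r)),\qquad\MM\xi=\sup_{t>0}\MM_t\xi.$$
Splitting into dyadic annuli gives
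\begin{equation}\label{tail}
\int_{|y-z|\ge2r}\omega\Bigl(\frac r{|y-z|}\Bigr)\frac{d|\xi|(y)}{|y-z|^n}\lesssim\MM_r\xi(z).
\end{equation}

\begin{lemma}\label{move}
If $E$ is a Borel set with $B(x,\delta r)\subset E\subset B(z,r)$, then
$$|T(\chi_{E^c}\xi)(x)-T_r\xi(z)|\lesssim\delta^{-n}\MM_r\xi(z).$$
\end{lemma}

\begin{proof}
The part of either integral over $B(z,2r)$ is at most $c_k(\delta r)^{-n}|\xi|(B(z,2r))$. The difference of the remaining parts is bounded by \eqref{tail}.
\end{proof}

Let $\sigma$ have discrete $n$-growth. Then so does any positive measure smaller than $\sigma$. For an atom $x$ we write $\sigma_x=\sigma(\{x\})$ and $s_x=\sigma_x^{1/n}$. The definition gives
\begin{equation}\label{atoms}
|x-y|\ge2\max(s_x,s_y),\qquad\MM_{s_x}\sigma(x)\le1,\qquad T_0\sigma(x)=T_{s_x}\sigma(x),
\end{equation}
where $y$ is any other atom. For the first inequality, consider the ball with diameter $[x,y]$.

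\begin{lemma}\label{bilinear}
If $\sigma$ is a measure on $\Gamma$ with discrete $n$-growth and $|f|\le1$, then
$$\int|T_0(f\sigma)|\,d\sigma\le20[k]_\Gamma\|\sigma\|.$$
Consequently $[k^t]_\Gamma\le20[k]_\Gamma$.
\end{lemma}

\begin{proof}
If $0\le f\le1$, then $\sigma'=(1+f)\sigma/2$ satisfies $\sigma/2\le\sigma'\le\sigma$ and $f\sigma=2\sigma'-\sigma$. Hence
$$\int|T_0(f\sigma)|\,d\sigma\le4\int|T_0\sigma'|\,d\sigma'+\int|T_0\sigma|\,d\sigma\le5[k]_\Gamma\|\sigma\|.$$
A complex $f$ splits into four such functions. The last claim follows from $\int fT_0^t\sigma\,d\sigma=\int T_0(f\sigma)\,d\sigma$.
\end{proof}

A \emph{system} will consist of finitely many balls $B_i=B(x_i,r_i)$ with $x_i\in\Gamma$ and with the balls $3B_i$ pairwise disjoint, a positive measure $\sigma=\sum_i\sigma_i\delta_{x_i}$, and a measure $\xi\in M(\R^d)$, such that
\begin{equation}\label{system}
\MM_{r_i}\sigma(x_i)\le1\quad\text{and}\quad\MM_{r_i}\xi(x_i)\le1\quad\text{for all }i.
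\end{equation}
Our goal is the inequality
\begin{equation}\label{goal}
\sum_i\sigma_i|T_{r_i}\xi(x_i)|\le A\,(\|\sigma\|+\|\xi\|).
\end{equation}
For a suitable function $g$ with $|g|=1$, its left side equals $\int\Phi\,d\xi$, where
$$\Phi(y)=\sum_{i:\,y\notin B_i}g(x_i)\,\sigma_i\,k(x_i,y).$$
To a system we associate the $1$-Lipschitz function
$$h(y)=\min_i\,(r_i+|y-x_i|).$$
As the balls $3B_i$ are disjoint, we have $h(x_i)=r_i$, $h\ge r_i$ on $2B_i$, and $h\le2r_i$ on $B_i$. If $i$ attains the minimum defining $h(y)$ and $r\ge h(y)$, then $B(y,r)\subset B(x_i,2r)$. Therefore
\begin{equation}\label{hgrowth}
\MM_{h(y)}\sigma(y)\le2^n\quad\text{and}\quad\MM_{h(y)}\xi(y)\le2^n\quad\text{for all }y\in\R^d.
\end{equation}

\begin{lemma}\label{osc}
If $|y-y'|\le3h(y)$ and $h(y')\ge h(y)/2$, then $|\Phi(y)-\Phi(y')|\lesssim1$.
\end{lemma}

\begin{proof}
Let $E=B(y',h(y')/2)\cup\{x_i:y'\in B_i\}$. If $y'\notin B_i$, then $h(y')<2|y'-x_i|$, so $x_i\notin E$. Thus $\Phi(y')=T^t(\chi_{E^c}g\sigma)(y')$. If $y'\in B_i$, then $|y'-x_i|\le r_i\le h(y')$. Since $h(y')\le4h(y)$, we get
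$$B(y',h(y)/4)\subset E\subset B(y,7h(y)).$$
By Lemma \ref{move} and \eqref{hgrowth}, $|\Phi(y')-T^t_{7h(y)}(g\sigma)(y)|\lesssim1$. The same holds with $y'=y$, and the lemma follows.
\end{proof}

The next lemma is the decomposition. The good part of $\xi$ is its image $\pi_\#\xi$ under the map $\pi$, and the bad part $\xi-\pi_\#\xi$ will be handled by Lemma \ref{osc}.

\begin{lemma}\label{decomp}
Consider a system in which $\xi\in M(\Gamma)$ has compact support. There are a finite set $Z\subset\Gamma$ containing all the $x_i$ and a Borel map $\pi:\supp\xi\to Z$ such that:
\begin{enumerate}
\item[(a)] $|z-z'|>(h(z)+h(z'))/5$ for distinct $z,z'\in Z$;
\item[(b)] $|y-\pi(y)|\le\frac12\min(h(y),h(\pi(y)))$ for $y\in\supp\xi$;
\item[(c)] the measure $\eta=(\sigma+\pi_\#|\xi|)/(2\cdot20^n)$ has discrete $n$-growth.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\{x_i\}_i$ satisfies (a). Extend it to a maximal subset $Z$ of $\{x_i\}_i\cup\supp\xi$ satisfying (a). It is finite because $h\ge\min_ir_i$. By maximality, for each $y\in\supp\xi$ there is $z\in Z$ with $|y-z|\le(h(y)+h(z))/5$. Let $\pi(y)$ be the first such $z$ in a fixed ordering of $Z$. Since $h(y)+h(z)\le2\min(h(y),h(z))+|y-z|$, (b) holds.

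Let $B$ be a ball of radius $r$ containing two points of $Z$, one of which we call $z_0$. By (a), $h<10r$ on $Z\cap B$. By (b), both $B$ and $\pi^{-1}(B)$ lie in $B(z_0,10r)$. By \eqref{hgrowth} this ball has measure at most $20^nr^n$ for both $\sigma$ and $|\xi|$. This proves (c).
\end{proof}

\begin{lemma}\label{first}
Inequality \eqref{goal} holds with $A=C(1+[k]_\Gamma)$ for all systems with $\xi\in M(\Gamma)$.
\end{lemma}

\begin{proof}
By dominated convergence we may assume that $\xi$ has compact support. Let $\kappa=\pi_\#\xi$. Lemmas \ref{decomp}(b) and \ref{osc} give
$$\Bigl|\int\Phi\,d\xi-\int\Phi\,d\kappa\Bigr|\le\int|\Phi-\Phi\circ\pi|\,d|\xi|\lesssim\|\xi\|.$$
For $z\in Z$, the sums $\Phi(z)$ and $T_0^t(g\sigma)(z)$ differ in at most one term, for which $z\in B_i\setminus\{x_i\}$. That term is $O(1)$, since $\sigma_i\le r_i^n$ and $|z-x_i|>r_i/5$. Hence
$$\int\Phi\,d\xi\le\Bigl|\int T_0^t(g\sigma)\,d\kappa\Bigr|+C\|\xi\|\le\int|T_0\kappa|\,d\sigma+C\|\xi\|.$$
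Both $\sigma$ and $|\kappa|$ are at most $2\cdot20^n\eta$. By Lemma \ref{bilinear} applied to $\eta$, the last integral is at most $C[k]_\Gamma(\|\sigma\|+\|\xi\|)$.
\end{proof}

\section{Weak $(1,1)$ boundedness and pointwise domination}

We use three standard facts. If $\mu$ has $n$-growth, then $\mu(F)\le c_\mu\HH^n_\infty(F)$. Frostman's lemma \cite[Theorem 8.8]{M} says that for Borel sets $F$,
$$\HH^n_\infty(F)\approx\sup\{\|\tau\|:\ \tau\ge0\text{ has compact support in }F,\ c_\tau\le1\}.$$
Finally, the $5r$-covering lemma gives
\begin{equation}\label{max}
\HH^n_\infty\{\MM\xi>\lambda\}\le5^n\|\xi\|/\lambda.
\end{equation}
The functions $\MM\xi$ and $T_*^\Gamma\xi$ are Borel, since by right continuity the suprema defining them can be taken over rational parameters.

In the next two lemmas $X$ is either $\Gamma$ or $\R^d$. Both cases will be used.

\begin{lemma}\label{toweak}
If \eqref{goal} holds with some $A\ge1$ for all systems with $\xi\in M(X)$, then \eqref{weak} holds with $W=CA$ for all $\xi\in M(X)$.
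\end{lemma}

\begin{proof}
Let $\xi\in M(X)$ and $F=\{T_*^\Gamma\xi>\Lambda,\ \MM\xi\le2^{-n}\}$, with $\Lambda$ to be chosen. Given $x\in F$, pick $\ve>\rho(x)/2$ with $|T_\ve\xi(x)|>\Lambda$ and $z\in\Gamma$ with $|x-z|<2\ve$. Put $r=3\ve$. Then $B(x,\ve)\subset B(z,r)$ and $\MM_r\xi(z)\le2^n\MM\xi(x)\le1$. By Lemma \ref{move},
$$|T_r\xi(z)|>\Lambda-C_1$$
for some constant $C_1$.

Let $\tau\ge0$ have compact support in $F$, with $c_\tau\le1$. The interiors of finitely many of the balls $B(z,r)$ cover $\supp\tau$. By Vitali's lemma we can select among them balls $B_i=B(x_i,r_i)$ such that the $3B_i$ are disjoint and the $9B_i$ cover $\supp\tau$. Split $\supp\tau$ into disjoint Borel sets $E_i\subset9B_i$ and put
$$\sigma=10^{-n}\sum_i\tau(E_i)\,\delta_{x_i}.$$
If $t\ge r_i$ and $x_j\in B(x_i,t)$, then $r_j\le t$, so $E_j\subset B(x_i,10t)$. Thus $\MM_{r_i}\sigma(x_i)\le1$, and we have a system. By \eqref{goal},
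$$(\Lambda-C_1)\|\sigma\|\le A(\|\sigma\|+\|\xi\|).$$
With $\Lambda=C_1+2A$ this gives $\|\tau\|\le10^n\|\xi\|$. By Frostman's lemma and \eqref{max}, $\HH^n_\infty\{T_*^\Gamma\xi>\Lambda\}\lesssim\|\xi\|$. Now replace $\xi$ by $\Lambda\xi/\lambda$.
\end{proof}

\begin{lemma}\label{todom}
If \eqref{weak} holds with some $W\ge1$ for all $\xi\in M(X)$, then every compactly supported $\xi\in M(X)$ satisfies \eqref{dom}, with constant $CW$, for some $n$-Carleson family $\cS$.
\end{lemma}

\begin{proof}
Fix $\xi$ and write $\Theta=\Theta_\xi$. For a dyadic cube $Q$ let $\xi_Q=\chi_{3Q}\xi$ and
$$F_Q=\{x\in Q:\ T_*^\Gamma\xi_Q(x)+\MM\xi_Q(x)>C_2W\Theta(Q)\}.$$
By \eqref{weak} and \eqref{max}, $\HH^n_\infty(F_Q)\lesssim\ell(Q)^n/C_2$. If $C_2$ is large enough, we can therefore cover $F_Q$ by dyadic cubes $P_i\subset Q$ with $\sum_i\ell(P_i)^n\le\ell(Q)^n/2$. Let $\ch(Q)$ be the family of maximal dyadic cubes $P\subset Q$ such that $\sum_{P_i\subset P}\ell(P_i)^n\ge\ell(P)^n$. These cubes are disjoint, they cover $F_Q$, and
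\begin{equation}\label{half}
\sum_{P\in\ch(Q)}\ell(P)^n\le\tfrac12\ell(Q)^n.
\end{equation}
If a dyadic cube $R\subset Q$ is contained in no cube of $\ch(Q)$, then
\begin{equation}\label{pack}
\sum_{P\in\ch(Q),\ P\subset R}\ell(P)^n\le\sum_{P_i\subset R}\ell(P_i)^n<\ell(R)^n.
\end{equation}
As $n\le d$, these cubes $P$ have total volume less than that of $R$. So such a cube $R$ contains a point outside $F_Q$.

We claim that if a dyadic cube $R\subset Q$ is not strictly contained in a cube of $\ch(Q)$, and $x\in R$ satisfies $\rho(x)\le2\ell(R)$, then
\begin{equation}\label{step}
|T(\chi_{3Q\setminus3R}\,\xi)(x)|+\Theta(R)\lesssim W\Theta(Q).
\end{equation}
This is clear if $R=Q$. Otherwise the dyadic parent of $R$ contains a point $z\in Q\setminus F_Q$. For $r=4\sqrt d\,\ell(R)$ we have $\rho(z)\le r$ and $B(x,\ell(R))\subset3R\subset B(z,r)$. By Lemma \ref{move}, the left side of \eqref{step} is at most
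$$|T_r\xi_Q(z)|+C\MM\xi_Q(z)\le T_*^\Gamma\xi_Q(z)+C\MM\xi_Q(z)\lesssim W\Theta(Q).$$

Choose a power $L$ of $2$ with $\supp\xi\subset B(0,L/2)$. Let $\cS_0$ consist of the $2^d$ dyadic cubes of side $L$ with a vertex at the origin, and put $\cS_{j+1}=\bigcup_{Q\in\cS_j}\ch(Q)$. Let $\cS$ consist of the cubes in all the $\cS_j$ and of the dyadic cubes of side greater than $L$ with a vertex at the origin.

Let us check that $\cS$ is $n$-Carleson. By \eqref{half}, $\sum_{Q\in\cS,\,Q\subset R}\ell(Q)^n\le2\ell(R)^n$ when $R\in\bigcup_j\cS_j$. The same bound follows for any other dyadic subcube $R$ of a cube in $\cS_0$, by applying \eqref{pack} to the smallest cube $Q\in\cS$ containing $R$. If $R$ strictly contains a cube of $\cS_0$, we must add a geometric series, whose sum is at most $\ell(R)^n/(1-2^{-n})$. The remaining dyadic cubes contain no cube of $\cS$.

Now fix $x$ and $\ve>\rho(x)/2$, and let $t=\max(\ve,|x|)$. If $t\ge L$, then $|T_\ve\xi(x)|\lesssim t^{-n}\|\xi\|$. The dyadic cube $Q\ni x$ with $t<\ell(Q)\le2t$ belongs to $\cS$ and has $\Theta(Q)\approx t^{-n}\|\xi\|$, so \eqref{dom} holds.

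If $t<L$, let $R\ni x$ be the dyadic cube with $\ve\le\ell(R)<2\ve$. It lies in some $Q_0\in\cS_0$. Let $Q_0\supset\dots\supset Q_m\supset R$ be the longest chain with $Q_{j+1}\in\ch(Q_j)$, and put $Q_{m+1}=R$. Since $\supp\xi\subset3Q_0$ and $B(x,\ve)\subset3R$, \eqref{step} gives
$$|T_\ve\xi(x)|\le\sum_{j=0}^m|T(\chi_{3Q_j\setminus3Q_{j+1}}\xi)(x)|+C\Theta(R)\lesssim W\sum_{j=0}^m\Theta(Q_j).$$
Each $Q_j$ contains $x$ and has side at least $\ve$, so \eqref{dom} holds again.
\end{proof}

The right side of \eqref{dom} is controlled by the following form of the Carleson embedding theorem.

\begin{lemma}\label{embed}
Let $\cS$ be $n$-Carleson and let $\nu$ be a positive Radon measure with $\Theta_\nu(Q)\le b$ for all $Q\in\cS$. Then for $1<p<\infty$,
$$\sum_{Q\in\cS}\Theta_{f\nu}(Q)^p\,\ell(Q)^n\lesssim p'(2b)^{p-1}\|f\|_{L^p(\nu)}^p.$$
\end{lemma}

\begin{proof}
Let $\xi\in M(\R^d)$ and $t>0$, and let $R_j$ be the maximal dyadic cubes with $|\xi|(R_j)>3^{-d}t\,\ell(R_j)^n$. If $\Theta_\xi(Q)>t$, one of the $3^d$ dyadic cubes forming $3Q$ lies in some $R_j$. Then $Q$ lies in one of the $3^d$ dyadic cubes forming $3R_j$. Thus
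$$\sum_{Q\in\cS,\ \Theta_\xi(Q)>t}\ell(Q)^n\lesssim\sum_j\ell(R_j)^n\lesssim\|\xi\|/t.$$
If $Q\in\cS$ and $\Theta_{f\nu}(Q)>t$, then $\Theta_\xi(Q)>t/2$ for $\xi=f\chi_{\{|f|>t/(2b)\}}\nu$. So the sum in the lemma is at most
$$Cp\int_0^\infty t^{p-2}\int_{|f|>t/(2b)}|f|\,d\nu\,dt=Cp'(2b)^{p-1}\|f\|^p_{L^p(\nu)}.\qedhere$$
\end{proof}

We can now remove the restriction $\xi\in M(\Gamma)$ from Lemma \ref{first}.

\begin{lemma}\label{second}
Inequality \eqref{goal} holds with $A=C(1+[k]_\Gamma)$ for all systems.
\end{lemma}

\begin{proof}
We may assume $[k]_\Gamma<\infty$. Let $G=\R^d\setminus\bigcup_iB_i$, and for each $j$ pick $y_j$ with $|y_j-x_j|=2r_j$. Then $y_j\in G$, so
$$\nu=\chi_G|\xi|+\sum_j|\xi|(B_j)\,\delta_{y_j}$$
is a measure on $G$ with $\|\nu\|=\|\xi\|$. For $y\in B_j$ we have $|y-y_j|\le3r_j\le3h(y)$ and $h(y_j)\ge r_j\ge h(y)/2$. By Lemma \ref{osc},
$$\int|\Phi|\,d|\xi|\le\int|\Phi|\,d\nu+C\|\xi\|.$$

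For $y\in G$ we have $\Phi(y)=T^t_\ve(g\sigma)(y)$ with $\ve=\frac34\min_i|y-x_i|>\rho(y)/2$. Since $[k^t]_\Gamma\le20[k]_\Gamma$, Lemmas \ref{first}, \ref{toweak} and \ref{todom} apply to $k^t$ with $X=\Gamma$. As $g\sigma\in M(\Gamma)$, they provide an $n$-Carleson family $\cS$ such that
$$\int|\Phi|\,d\nu\lesssim(1+[k]_\Gamma)\sum_{Q\in\cS}\Theta_\sigma(Q)\,\nu(Q).$$
Discard from $\cS$ the cubes which contribute nothing to this sum. If $Q$ is one of the remaining cubes, then $Q$ meets $G$ and $3Q$ contains some $x_i$. Hence $r:=\diam(3Q)\ge r_i$ and $3Q\subset B(x_i,r)$. If $y_j\in B(x_i,r)$, then $r_j\le r$, because either $j=i$ or $x_i\notin3B_j$. In that case $B_j\subset B(x_i,4r)$. By \eqref{system},
$$\sigma(3Q)\le r^n,\qquad\nu(3Q)\le|\xi|(B(x_i,4r))\le4^nr^n.$$
So $\Theta_\sigma$ and $\Theta_\nu$ are bounded on $\cS$ by a constant. The Cauchy-Schwarz inequality and Lemma \ref{embed}, with $p=2$ and $f=1$, give
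$$\sum_{Q\in\cS}\Theta_\sigma(Q)\,\nu(Q)\le\sum_{Q\in\cS}\Theta_\sigma(Q)\Theta_\nu(Q)\ell(Q)^n\lesssim\|\sigma\|^{1/2}\|\xi\|^{1/2},$$
and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}, except for {\rm(b)$\Rightarrow$(a)}]
Lemmas \ref{second}, \ref{toweak} and \ref{todom}, with $X=\R^d$, give (a)$\Rightarrow$(c)$\Rightarrow$(d) and the bound $W\lesssim1+[k]_\Gamma$. Also (c)$\Rightarrow$(b), since $T_*\xi=T_*^\Gamma\xi$ for $\xi\in M(\Gamma)$.

Assume (d). To prove \eqref{strong} we may suppose, by homogeneity, that $c_\mu=c_\nu=1$. If $f\in L^p(\nu)$ has compact support and $0\le u\in L^{p'}(\mu)$, then \eqref{dom}, H\"older's inequality and Lemma \ref{embed} give
\begin{align*}
\int T_*^\Gamma(f\nu)\,u\,d\mu&\le W\sum_{Q\in\cS}\Theta_{f\nu}(Q)\Theta_{u\mu}(Q)\ell(Q)^n\\
&\lesssim W(p')^{1/p}p^{1/p'}\|f\|_{L^p(\nu)}\|u\|_{L^{p'}(\mu)}.
\end{align*}
For general $f\in L^p(\nu)$ the integrals $T_\ve(f\nu)$ converge absolutely, by H\"older's inequality and the growth of $\nu$. Hence $T_*^\Gamma(f\nu)\le\liminf_NT_*^\Gamma(\chi_{B(0,N)}f\nu)$, and Fatou's lemma completes the proof of \eqref{strong}.

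Next let $\sigma$ be any measure on $\R^d$ with discrete $n$-growth. For an atom $x$ put $\ve_x=\max(s_x,\rho(x))$, and apply \eqref{dom} to $\sigma$ at $x$ with $\ve=\ve_x$. The cubes which occur contain $x$ and have side at least $s_x$, so they satisfy $\Theta_\sigma(Q)\lesssim1$ by \eqref{atoms}. The same duality argument, with $p=2$ and with $\cS$ restricted to these cubes, yields
\begin{equation}\label{L2}
\int|T_{\ve_x}\sigma(x)|^2\,d\sigma(x)\lesssim W^2\|\sigma\|.
\end{equation}
If $\sigma$ is a measure on $\Gamma$, then $T_{\ve_x}\sigma(x)=T_0\sigma(x)$. So \eqref{L2} gives $[k]_\Gamma\lesssim W$, which proves (d)$\Rightarrow$(a).
\end{proof}

\begin{proof}[Proof of {\rm(i)} and {\rm(ii)} in Theorem \ref{main}]
If $x\in\bar U$ and $y\notin U$, the segment $[x,y]$ meets $\Gamma$, so $|x-y|\ge\max(\rho(x),\rho(y))$. Hence $T_*\xi=T_*^\Gamma\xi$ on $\bar U$ when $\xi$ is a measure on $\R^d\setminus U$, and the same is true with the two sets interchanged. Now (i) follows from \eqref{strong} and (ii) from \eqref{weak}.
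\end{proof}

\section{Necessity of the testing condition}

Let $\sigma$ have discrete $n$-growth, and for each atom $x$ let $D_x=B(x,s_x/2)$. By \eqref{atoms},
\begin{equation}\label{apart}
\dist(D_x,D_y)\ge|x-y|/2\ge\max(s_x,s_y)\quad\text{for }x\ne y.
\end{equation}
A \emph{smearing} of $\sigma$ with constant $b$ is a measure $\tau=\sum_x\tau_x$, where $\tau_x$ is a positive measure on $D_x$ with $\|\tau_x\|=\sigma_x$ and $c_{\tau_x}\le b$.

\begin{lemma}\label{smear}
Let $\tau,\tau'$ be smearings of $\sigma$ with constant $b$. Then $c_\tau\le\max(b,2^n)$, and for $0<\ve<\min_xs_x$,
$$\int|T_0\sigma|\,d\sigma\le\int|T_\ve\tau'|\,d\tau+\sum_x\int|T_\ve\tau'_x|\,d\tau_x+C\|\sigma\|.$$
\end{lemma}

\begin{proof}
If a ball $B$ meets only one $D_x$, then $\tau(B)\le b\,r(B)^n$. If it meets several, then by \eqref{apart} their centers lie in $2B$, and $\tau(B)\le\sigma(2B)\le2^nr(B)^n$.

For $x\ne y$, $x'\in D_x$ and $y'\in D_y$ we have $|x'-y'|>\ve$ and
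$$|k(x',y')-k(x,y)|\lesssim\Bigl(\omega\Bigl(\frac{s_x}{|x-y|}\Bigr)+\omega\Bigl(\frac{s_y}{|x-y|}\Bigr)\Bigr)\frac1{|x-y|^n}.$$
Integrate against $d\tau_x(x')\,d\tau'_y(y')$ and sum, using \eqref{tail} and \eqref{atoms}. This gives
$$\sum_x\Bigl|\sigma_xT_0\sigma(x)-\int T_\ve(\tau'-\tau_x')\,d\tau_x\Bigr|\lesssim\|\sigma\|.\qedhere$$
\end{proof}

\begin{proof}[Proof of {\rm(b)$\Rightarrow$(a)} in Theorem \ref{closed}]
Let $W(\mu)$ be the least constant such that $\mu\{|T_\ve\xi|>\lambda\}\le W(\mu)\|\xi\|/\lambda$ for all $\xi\in M(\Gamma)$ and $\ve,\lambda>0$. Then
$$W_0:=\sup_{c_\mu\le1}W(\mu)<\infty.$$
Indeed, if $c_{\mu_j}\le1$ and $W(\mu_j)\ge4^j$, then $\mu=\sum_{j\ge1}2^{-j}\mu_j$ has $n$-growth and $W(\mu)\ge2^j$ for all $j$, contrary to (b).

Let $F\subset\Gamma$ be finite and nonempty. By \eqref{atoms}, $[k]_F\le c_k\,\#F<\infty$. Let $\sigma$ be a measure on $F$ with discrete $n$-growth, and let $\tau$ be the smearing for which $\tau_x$ is uniformly distributed on $D_x\setminus\frac12D_x$. Since $n\le d$, Lemma \ref{smear} gives $c_\tau\lesssim1$. If $x'\in D_x\setminus\frac12D_x$ and $\ve<\min_ys_y/4$, then
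$$T_\ve\sigma(x')=k(x',x)\sigma_x+T(\chi_{B(x,s_x)^c}\sigma)(x')=T_0\sigma(x)+O(1),$$
by Lemma \ref{move} and \eqref{atoms}. Therefore, for all $\lambda>0$,
$$\sigma\{|T_0\sigma|>\lambda+C\}\le\tau\{|T_\ve\sigma|>\lambda\}\lesssim W_0\|\sigma\|/\lambda.$$
The part of Theorem \ref{closed} already proved applies to the closed set $F$, and \eqref{L2} gives $\|T_0\sigma\|_{L^2(\sigma)}\lesssim(1+[k]_F)\|\sigma\|^{1/2}$. We use the Cauchy-Schwarz inequality on the set $\{|T_0\sigma|>\lambda+C\}$ and take the supremum over $\sigma$, to obtain
$$[k]_F\le\lambda+C+C(W_0/\lambda)^{1/2}(1+[k]_F).$$
Choosing for $\lambda$ a large multiple of $1+W_0$, we get $[k]_F\lesssim1+W_0$. Finally, $[k]_\Gamma=\sup_F[k]_F$.
\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{main}]
Every measure with $n$-growth is the sum of its restrictions to $U$ and to $\R^d\setminus U$. Also $M(\Gamma)=M(\bar U)\cap M(\R^d\setminus U)$. So the hypothesis implies condition (b) of Theorem \ref{closed}.
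\end{proof}

\begin{proof}[Proof of Theorem \ref{thick}]
If $[k]_\Gamma<\infty$, the boundedness statements follow from Theorem \ref{main}. For the other direction, let $Y=Y'=\Gamma$ in case (a), and $Y=U$, $Y'=\R^d\setminus\bar U$ in case (b). Let $N(\mu,\nu)$ be the supremum over $\ve>0$ of the norms of $f\mapsto T_\ve(f\nu)$ from $L^p(\nu)$ to $L^p(\mu)$. It is nondecreasing in each measure, and $N(t\mu,t\nu)=tN(\mu,\nu)$.

By hypothesis $N(\mu,\nu)<\infty$ for all $\mu$ on $Y$ and $\nu$ on $Y'$ with $n$-growth; in case (a) we use $N(\mu,\nu)\le N(\mu+\nu,\mu+\nu)$. Considering sums $\sum_j2^{-j}\mu_j$ and $\sum_j2^{-j}\nu_j$ as above, we find $N_0<\infty$ such that $N(\mu,\nu)\le N_0\max(c_\mu,c_\nu)$ for all these pairs.

Let $\sigma$ be a measure on $\Gamma$ with discrete $n$-growth. We may assume that it has at least two atoms, so that $s_x\le\diam\Gamma$. By thickness and Frostman's lemma, $\sigma$ has smearings $\tau$ on $Y$ and $\tau'$ on $Y'$ with a constant $b\ge2^n$ independent of $\sigma$. By H\"older's inequality,
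$$\int|T_\ve\tau'|\,d\tau\le bN_0\|\sigma\|,\qquad\int|T_\ve\tau_x'|\,d\tau_x\le bN_0\,\sigma_x.$$
Lemma \ref{smear} now gives $[k]_\Gamma\le2bN_0+C$.
\end{proof}

In particular, if $\Gamma$ is $n$-AD regular, this argument shows that
\begin{equation}\label{AD}
[k]_\Gamma\le C\bigl(1+\|T_{\HH^n\lfloor_\Gamma}\|_{L^2(\HH^n\lfloor_\Gamma)\to L^2(\HH^n\lfloor_\Gamma)}\bigr),
\end{equation}
with $C$ depending also on the AD regularity constant.

\section{Odd kernels and $\beta$-numbers}

In this section $n<d$ is an integer. We need two known results, and only for positive measures $\tau$ with compact support and bounded density with respect to Lebesgue measure. For such $\tau$ the integral $T\tau$ converges absolutely and $T_*\tau$ is bounded. Girela-Sarri\'on \cite[Main Lemma]{G} proved that, for kernels satisfying \eqref{odd},
\begin{equation}\label{GS}
\|T\tau\|^2_{L^2(\tau)}\le C(\JJ(\tau)+\|\tau\|).
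\end{equation}
D\k{a}browski and Tolsa \cite[Theorem 1.1]{DT} proved that, if $n=d-1$ and $\mathcal R$ is the operator with kernel $(x-y)/|x-y|^d$, then
\begin{equation}\label{DaT}
\JJ(\tau)\le C(\|\mathcal R\tau\|^2_{L^2(\tau)}+\|\tau\|).
\end{equation}
In both inequalities $C$ depends on $\tau$ only through an upper bound for $c_\tau$.

Given $\sigma$ with discrete $n$-growth, let $\tau$ be the smearing for which $\tau_x$ is uniformly distributed on $D_x$. Then $c_\tau\lesssim1$ and, since $n<d$,
\begin{equation}\label{local}
\int|z-y|^{-n}\,d\tau_x(y)\lesssim1\quad\text{for all }z\in\R^d.
\end{equation}

\begin{lemma}\label{compare}
For this smearing, $\JJ(\sigma)+\|\sigma\|\approx\JJ(\tau)+\|\sigma\|$.
\end{lemma}

\begin{proof}
Let $x$ be an atom and $x'\in D_x$. If $r<s_x$, then $\beta_\sigma(x,r)=0$, and $B(x',r)$ meets no $D_y$ with $y\neq x$. Hence
$$\beta_\tau(x',r)^2\le\theta_\tau(x',r)\lesssim(r/s_x)^{d-n}.$$
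So these radii contribute nothing to $\JJ(\sigma)$ and at most $C\|\sigma\|$ to $\JJ(\tau)$.

Let $r\ge s_x$. By \eqref{apart}, if $D_y$ meets $B(x',r)$ then $y\in B(x,2r)$, and if $y\in B(x,r)$ then $D_y\subset B(x',2r)$. Therefore
$$\theta_\tau(x',r)\lesssim\theta_\sigma(x,2r)\le1,\qquad\theta_\sigma(x,r)\lesssim\theta_\tau(x',2r)\lesssim1.$$
The distance to a fixed plane varies by at most $s_y$ on $D_y$, so also
$$\beta_\tau(x',r)^2\lesssim\beta_\sigma(x,2r)^2+e(x,r),\qquad\beta_\sigma(x,r)^2\lesssim\beta_\tau(x',2r)^2+e(x,r),$$
where $e(x,r)=r^{-n-2}\sum_{y\in B(x,2r)}s_y^2\,\sigma_y$. We multiply these inequalities and integrate. The error term is
$$\sum_x\sigma_x\int_{s_x}^\infty e(x,r)\,\frac{dr}r\lesssim\sum_y\sigma_y\Bigl(1+s_y^2\sum_{x\ne y}\frac{\sigma_x}{|x-y|^{n+2}}\Bigr)\lesssim\|\sigma\|,$$
by \eqref{atoms} and a splitting into annuli.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
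Let $\sigma$ be a measure on $\Gamma$ with discrete $n$-growth, and let $\tau$ be as above. Constants may now depend on $\Gamma$ and on the kernel, but not on $\sigma$.

Assume \eqref{beta}. By Lemma \ref{compare} and \eqref{GS}, $\|T\tau\|_{L^2(\tau)}^2\lesssim\|\sigma\|$. Letting $\ve\to0$ in Lemma \ref{smear} with $\tau'=\tau$, and using \eqref{local}, we obtain
$$\int|T_0\sigma|\,d\sigma\le\int|T\tau|\,d\tau+C\|\sigma\|\lesssim\|\sigma\|.$$

Conversely, let $k$ be a component of the Riesz kernel, with $[k]_\Gamma<\infty$. For $x'\in D_x$ we have $\rho(x')\le s_x/2$. By \eqref{apart} and \eqref{local},
$$|T\tau(x')|\le|T_{s_x/2}\tau(x')|+C\le T_*^\Gamma\tau(x')+C.$$
Applying \eqref{strong} with $\mu=\nu=\tau$ to each component, we get $\|\mathcal R\tau\|^2_{L^2(\tau)}\lesssim\|\sigma\|$. Now \eqref{beta} follows from \eqref{DaT} and Lemma \ref{compare}.
\end{proof}

\section{Boundaries which are not AD regular}

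The following lemma produces new sets satisfying \eqref{test} from known ones.

\begin{lemma}\label{glue}
Let $\Gamma_0$ and $\Gamma$ be nonempty closed sets. Suppose that $[k]_{\Gamma_0}\le A$ and that $[k]_{\Gamma\cap B}\le A$ for every ball $B=B(z,\dist(z,\Gamma_0)/2)$ with $z\notin\Gamma_0$. Then $[k]_\Gamma\lesssim1+A$.
\end{lemma}

\begin{proof}
In this proof $\rho=\dist(\cdot,\Gamma_0)$. Split $\R^d\setminus\Gamma_0$ into Whitney cubes, namely the maximal dyadic cubes $Q$ with $\dist(Q,\Gamma_0)\ge6\sqrt d\,\ell(Q)$. The cubes $3Q$ have bounded overlap, and for $x\in Q$ we have $\rho(x)\approx\ell(Q)$ and $3Q\subset B(x,\rho(x)/2)$.

Let $\sigma$ be a measure on $\Gamma$ with discrete $n$-growth, let $x$ be an atom, and put $\ve_x=\max(s_x,\rho(x))$. If $\rho(x)\le s_x$, then $T_0\sigma(x)=T_{\ve_x}\sigma(x)$. Otherwise $x$ lies in a Whitney cube $Q$, and by \eqref{atoms},
$$|T_0\sigma(x)-T_{\ve_x}\sigma(x)-T_0(\chi_{3Q}\sigma)(x)|\lesssim\ell(Q)^{-n}\sigma(B(x,\rho(x)))\lesssim1.$$
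We use \eqref{L2} for the set $\Gamma_0$, and the hypothesis for each measure $\chi_{3Q}\sigma$. This gives
$$\int|T_0\sigma|\,d\sigma\lesssim(1+A)\|\sigma\|+A\sum_Q\sigma(3Q)\lesssim(1+A)\|\sigma\|.\qedhere$$
\end{proof}

Our first example lacks upper regularity. Let $d\ge2$ and $n=d-1$. Let $\varphi:\R\to\R$ be the continuous function with $\varphi(2^{-j})=(-1)^j/j$ for $j\ge1$ which is affine between these points, vanishes on $(-\infty,0]$ and is constant on $[1/2,\infty)$. Put
$$U=\{x\in\R^d:x_d>\varphi(x_1)\},\qquad\Gamma=\partial U.$$
Since $\sum_j1/j=\infty$, we have $\HH^{d-1}(\Gamma\cap B(0,r))=\infty$ for every $r>0$. So $\Gamma$ is not even contained in a finite union of $(d-1)$-AD regular sets.

Take $\Gamma_0=\{x_1=0\}$. Each set $\Gamma\cap B$ in Lemma \ref{glue} lies in a union of three hyperplanes. Such unions, like $\Gamma_0$, are uniformly rectifiable with constants depending only on $d$. A kernel satisfying \eqref{odd} is bounded in $L^2$ on uniformly rectifiable sets, with a norm controlled by those constants (see \cite{DS} and \cite{T}). By \eqref{AD} and Lemma \ref{glue}, $[k]_\Gamma<\infty$. Thus (i) and (ii) of Theorem \ref{main} hold for this domain and all kernels satisfying \eqref{odd}.

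Our second example lacks lower regularity. Like the example in \cite[Section 5]{CT}, it is built from the four corner Cantor set. Let $d=2$ and $n=1$. Starting from the unit square, replace each square by the four corner squares of one quarter of its side. Let $Z_N$ be the set of centers of the $4^N$ squares of generation $N$, and let $\sigma_N$ be the uniform probability measure on $Z_N$. Then $c\sigma_N$ has discrete $1$-growth for an absolute constant $c>0$.

If $x\in Z_N$ and $8\cdot4^{-N}\le r\le1$, the ball $B(x,r)$ contains a square of generation less than $N$ with side comparable to $r$. Every line is at distance $\gtrsim r$ from one of its four corner squares. Hence $\beta_{\sigma_N}(x,r)^2\theta_{\sigma_N}(x,r)\gtrsim1$, and $\JJ(c\sigma_N)\gtrsim N$ for $N\ge2$. By Theorem \ref{geom}, the Cauchy kernel $k(z,w)=1/(z-w)$ has $[k]_\Gamma=\infty$ for every closed set $\Gamma\subset\C$ containing the discrete set
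$$Z=\bigcup_{N\ge1}(3N+Z_N).$$

Write $Z=\{z_j\}_{j\ge1}$ and $\delta_j=\dist(z_j,Z\setminus\{z_j\})$. Let $\Delta_j$ be a closed disc of radius $t_j=4^{-j}\delta_j/10$ with $z_j\in\partial\Delta_j$. Then
$$\dist(\Delta_i,\Delta_j)\ge\max(\delta_i,\delta_j)/2\quad\text{for }i\ne j,$$
and $U=\C\setminus\bigcup_j\Delta_j$ is a domain whose boundary $\Gamma=\bigcup_j\partial\Delta_j$ contains $Z$. The measure $\HH^1\lfloor_\Gamma$ has $1$-growth, because a ball of radius $r$ which meets two of the discs meets only discs with $t_j\le4^{-j}r$. The Cauchy operator is bounded in $L^2(\HH^1\lfloor_\Gamma)$. Indeed, it has the same finite norm on each circle, and the interaction between different circles has squared Hilbert-Schmidt norm at most $C\sum_{i,j}t_it_j/(\delta_i\delta_j)<\infty$.

So $U$ satisfies every hypothesis of \cite[Theorem 1.1]{CT} except the lower bound in AD regularity. Yet $[k]_\Gamma=\infty$, and by Theorem \ref{main} the weak type estimates fail for some pair of separated measures. Finally, for the domain $\C\setminus Z$ the only admissible measure $\nu$ is zero, so (i) holds trivially while (ii) fails. Thus the strong type estimates alone do not imply \eqref{test} without an additional assumption such as the thickness in Theorem \ref{thick}.

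\begin{thebibliography}{LSSW}

\bibitem[AE]{AE} J. M. Anderson and V. Eiderman, \emph{Cauchy transforms of point masses: the logarithmic derivative of polynomials}, Ann. of Math. 163 (2006), 1057--1076.

\bibitem[AT]{AT} J. Azzam and X. Tolsa, \emph{Characterization of $n$-rectifiability in terms of Jones' square function: Part II}, Geom. Funct. Anal. 25 (2015), 1371--1412.

\bibitem[CM]{CM} V. Chousionis and P. Mattila, \emph{Boundedness and convergence for singular integrals of measures separated by Lipschitz graphs}, arXiv:0804.0405.

\bibitem[CT]{CT} V. Chousionis and X. Tolsa, \emph{Strong and weak type estimates for singular integrals with respect to measures separated by AD-regular boundaries}, arXiv:1301.2529.

\bibitem[CP]{CP} J. M. Conde-Alonso and J. Parcet, \emph{Nondoubling Calder\'on-Zygmund theory: a dyadic approach}, arXiv:1604.03711.

\bibitem[DT]{DT} D. D\k{a}browski and X. Tolsa, \emph{The measures with $L^2$-bounded Riesz transform and the Painlev\'e problem}, arXiv:2402.08615.

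\bibitem[D]{D} G. David, \emph{Op\'erateurs int\'egraux singuliers sur certaines courbes du plan complexe}, Ann. Sci. \'Ecole Norm. Sup. 17 (1984), 157--189.

\bibitem[DS]{DS} G. David and S. Semmes, \emph{Singular integrals and rectifiable sets in $\R^n$: Beyond Lipschitz graphs}, Ast\'erisque 193 (1991).

\bibitem[ENV]{ENV} V. Eiderman, F. Nazarov and A. Volberg, \emph{Vector-valued Riesz potentials: Cartan type estimates and related capacities}, arXiv:0801.1855.

\bibitem[G]{G} D. Girela-Sarri\'on, \emph{Geometric conditions for the $L^2$-boundedness of singular integral operators with odd kernels with respect to measures with polynomial growth in $\R^d$}, J. Anal. Math. 137 (2019); arXiv:1505.07264.

\bibitem[La]{La} M. T. Lacey, \emph{An elementary proof of the $A_2$ bound}, Israel J. Math. 217 (2017), 181--195.

\bibitem[Le]{Le} A. K. Lerner, \emph{On pointwise estimates involving sparse operators}, New York J. Math. 22 (2016), 341--349.

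\bibitem[LSSW]{LSSW} J. Li, C.-Y. Shen, E. Sawyer and B. Wick, \emph{Two-weight $T1$ theorem for fractional Riesz transforms: one measure supported on a $C^{1,\mathrm{Dini}}$ curve}, arXiv:2610.16123.

\bibitem[M]{M} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem[NTV]{NTV} F. Nazarov, S. Treil and A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. 190 (2003), 151--239.

\bibitem[OV]{OV} J. Orobitg and J. Verdera, \emph{Choquet integrals, Hausdorff content and the Hardy-Littlewood maximal operator}, Bull. London Math. Soc. 30 (1998), 145--150.

\bibitem[T]{T} X. Tolsa, \emph{Uniform rectifiability, Calder\'on-Zygmund operators with odd kernel, and quasiorthogonality}, Proc. London Math. Soc. 98 (2009), 393--426.

\bibitem[VZ]{VZ} A. Volberg and P. Zorin-Kranich, \emph{Sparse domination on non-homogeneous spaces with an application to $A_p$ weights}, arXiv:1606.03340.

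\end{thebibliography}

\end{document}
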